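\documentclass[onecolumn,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\tU}{\widetilde{\mathsf U}}
\newcommand{\tS}{\widetilde S}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{frontmatter}

\title{A parallel algorithm of nearly optimal running time for the time-dependent Gross-Pitaevskii equation in an anisotropic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parallel split-step solvers for the Gross-Pitaevskii equation update all $N$ grid values at each time step and take the steps one after another. We give a real-time algorithm that removes both costs. In a two- or three-dimensional harmonic trap of any anisotropy, the whole evolution over a fixed time interval is computed with $N(\log N)^{O(1)}$ operations, arranged in $O(\log^2N)$ parallel rounds. For initial states in the harmonic Sobolev space $\Sigma^s$, $s>d$, accuracy $\varepsilon$ is reached with $N\asymp\varepsilon^{-2d/s}$. A matching lower bound shows that the running time is optimal up to logarithmic factors for every number of processors. In one dimension the same number of rounds suffices, and the work is $\varepsilon^{-3/s}$ up to logarithms. All bounds are proved. No implementation or timings are reported.
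\end{abstract}

\end{frontmatter}

\noindent{\bf New algorithm summary}

\noindent
{\em Previous programs:} the real-time programs of the BEC-GP-OMP package \cite{omp}.\\
{\em Computer model:} $P$ processors with shared memory and concurrent reads. Arithmetic, comparisons, integer parts and elementary functions have unit cost. \emph{Work} is the total number of operations, and \emph{depth} is the number of parallel rounds.\\
{\em Building blocks:} fast Fourier transform (FFT), sparse matrix products, sorting, prefix sums.

\bigskip\noindent{\em Nature of problem:}
We consider the Gross-Pitaevskii (GP) equation in $d=1,2,3$ dimensions with trap frequencies $\gamma_j>0$. When each coordinate is measured in its own oscillator length, it reads
\begin{equation}\label{gp}
i\partial_t\psi=\cH\psi+gF(\psi),\qquad
\cH=\sum_{j=1}^d\frac{\gamma_j}{2}\left(-\partial_j^2+x_j^2\right),\qquad F(\psi)=|\psi|^2\psi ,
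\end{equation}
with real $g$ of either sign. Let $U(t)=e^{-it\cH}$, and let $\|\cdot\|$ denote the $L^2$, $\ell^2$ or operator norm. The space $\Sigma^s$ has the norm $\|u\|_s=\|\cH^{s/2}u\|$.

Fix a real number $s>d$, a time $T>0$ and a bound $A>0$. Let $\cK$ be the set of initial states $\psi_0$ whose solution lies in $C([0,T];\Sigma^s)$ and satisfies $\sup_t\|\psi(t)\|_s\le A$. The task is to approximate $\psi$ from grid values of $\psi_0\in\cK$.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d,s,\gamma_j,g,T,A$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and use two standard estimates \cite{yz,tao}:
\begin{equation}\label{std}
\|u\|_s\asymp\|u\|_{H^s}+\|\langle x\rangle^su\|,\qquad
\|uv\|_{H^s}\lesssim\|u\|_\infty\|v\|_{H^s}+\|u\|_{H^s}\|v\|_\infty .
\end{equation}
Together with Sobolev's embedding they give $\|u\|_\infty\lesssim\|u\|_s$ and $\|uvw\|_s\lesssim\|u\|_s\|v\|_s\|w\|_s$. The contraction principle then shows that $\cK$ contains a ball $\|\psi_0\|_s\le A_0$ with $A_0>0$.

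\bigskip\noindent{\em Solution method:}
The wave function is expanded in Gaussian packets, which the trap transports exactly. Accuracy $K^{-s}$ requires a region of phase space of volume $K^{2d}$. The cubic term, however, matters only in the part where (distance from the trap center)$\times$(momentum) is below about $K$. Up to logarithms, this part has volume $K^d$. The coefficients of all other packets stay constant in the interaction picture and are not touched. Each of $O(K^2)$ time intervals therefore costs about $K^d$ operations. All intervals are treated simultaneously by a Picard iteration, whose time integrals are sparse prefix sums.

\bigskip\noindent{\em Reasons for the new algorithm:}
Young-S. et al.\ \cite{omp} parallelized the split-step Crank-Nicolson programs of Refs.~\cite{old} in space. On 20 cores they measured speedups of 1.0 to 3.1 with one spatial variable and at most 15.5 with three, and they observed saturation. Later OpenMP, MPI and CUDA versions \cite{later} use the same time marching. With $M$ steps its work is at least $MN$, and its depth is at least $M$ however many cores are available.

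Splitting methods of higher order \cite{gauckler,thal} and low-regularity integrators \cite{os} reduce $M$, but $M$ remains a positive power of $1/\varepsilon$. The error bounds for Hermite splitting require at least two orders of $\Sigma$-regularity for each order in the time step. At best they give $M\asymp\varepsilon^{-2/s}$ and work $\varepsilon^{-(2d+2)/s}$. Convergent parareal methods for nonlinear Schr\"odinger equations have recently been obtained \cite{parareal}. These run time slices concurrently, but still carry out every fine step. We know of no earlier method for Eq.~\eqref{gp} with proved nearly optimal work on $\Sigma^s$, with or without small depth.

Several ingredients have precedents:
\begin{itemize}
\item Schr\"odinger propagators are sparse in Gaussian frames \cite{cnr}, and wave packets have been propagated on an active part of a phase-space lattice \cite{tst}.
\item Soffer and Stucchio \cite{ss} used nested grids whose bandwidth decreases with distance, to build open boundary conditions.
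\item Faou, Nobile and Vuillot \cite{fnv} evaluated polynomial nonlinearities on hyperbolic crosses.
\item Integral equations restricted to the support of a potential appear in Ref.~\cite{kbg}, and time-parallel iteration around an exactly solved linear part in Ref.~\cite{paraexp}.
\item The lower bound is a standard argument of information-based complexity \cite{tww}.
\end{itemize}
What is new here is the stable, FFT-based phase-space truncation of the cubic term in Lemma~\ref{nl}, and the resulting bounds on the complete evolution.

\bigskip\noindent{\em Summary of revisions:}
For a function on the grid $h\mathbb Z^d$, put $\|v\|_h^2=h^d\sum_x|v(x)|^2$.

\begin{theorem}\label{main}
For every sufficiently large $K$ there is a uniform grid with spacing $h\asymp1/K$ and $N\asymp K^{2d}$ points for which the following holds. From the values of any $\psi_0\in\cK$ on this grid, the algorithm below computes a sum $\widetilde\psi(t)$ of moving Gaussians with piecewise polynomial coefficients, and a grid function $\psi_{\rm out}$, such that
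\[
\sup_{0\le t\le T}\|\widetilde\psi(t)-\psi(t)\|+\|\psi_{\rm out}-\psi(T)\|_h\lesssim K^{-s}.
\]
Including all set-up, its depth is $O(\log^2K)$ and its work is
\begin{equation}\label{work}
W=O\!\left(K^{2d}\log^{6d}K+K^{d+2}\log^{7d+5}K\right).
\end{equation}
\end{theorem}

\begin{theorem}\label{lower}
Suppose that a deterministic algorithm accesses $\psi_0$ only through $n\ge1$ linear functionals, such as point values, which it may choose adaptively. If it approximates $\psi(T)$ in $L^2$ within $\varepsilon$ for all $\psi_0\in\cK$, then $n\gtrsim\varepsilon^{-2d/s}$.
\end{theorem}

We describe the algorithm in five parts, proving the required estimates along the way. Set $L=\lceil\ln K\rceil$. A quantity is \emph{negligible} if it is $O(K^{-b})$ for every fixed $b$. For example, any fixed power of $K$ times $e^{-cL^2}$, $c>0$, is negligible. We write $u\approx v$ if the norm of $u-v$ is negligible. The symbol $\one_Z$ denotes multiplication by the indicator function of $Z$.

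\medskip\noindent{\em (1) Wave packets.}
For $z=(q,p)\in\mathbb R^{2d}$ let
\[
\phi_z(x)=e^{ip\cdot(x-q/2)}\phi(x-q),\qquad \phi(x)=\pi^{-d/4}e^{-|x|^2/2}.
\]
These coherent states satisfy \cite{folland}
\begin{equation}\label{coh}
U(t)\phi_z=e^{-iE_0t}\phi_{z(t)},\qquad
\langle\phi_z,\phi_{z'}\rangle=e^{-|z-z'|^2/4+i(q\cdot p'-p\cdot q')/2},
\end{equation}
where $E_0=\sum_j\gamma_j/2$ and $q_j(t)+ip_j(t)=e^{-i\gamma_jt}(q_j+ip_j)$. The map $z\mapsto z(t)$ is a rotation for every choice of the $\gamma_j$.

Take the lattice $\Lambda=a\mathbb Z^{2d}$ with $a=1/L$, and put $\kappa=(a^2/2\pi)^{d/2}$. The analysis and synthesis maps are
\[
(\Phi u)_z=\kappa\langle\phi_z,u\rangle\quad(z\in\Lambda),\qquad \Phi^*c=\kappa\sum_{z\in\Lambda}c_z\phi_z .
\]
For a set $Q\subset\mathbb R^d$, the operator $\one_Q$ acts on coefficients by keeping those with $q\in Q$.

\begin{lemma}\label{frame}
{\rm(a)} $\Phi^*\Phi\approx I$. In particular, $\|\Phi\|\le2$.

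\noindent{\rm(b)} For $0\le\sigma\le s$, we have $\|\langle z\rangle^s\Phi u\|\lesssim\|u\|_s$, $\|\langle p\rangle^\sigma\Phi u\|\lesssim\|u\|_{H^\sigma}$ and $\|\Phi^*c\|_{H^\sigma}\lesssim\|\langle p\rangle^\sigma c\|$.

\noindent{\rm(c)} If $Q,X\subset\mathbb R^d$ are at distance at least $L/4$, then $\one_Q\Phi\one_X\approx0$.
\end{lemma}

\begin{proof}
Poisson summation over $p$ gives
\[
\Phi^*\Phi u(x)=\sum_{n\in\mathbb Z^d}e^{-\pi^2|n|^2/a^2}\,\rho(x-\pi n/a)\,u(x-2\pi n/a),
\qquad \rho(x)=a^d\sum_{q\in a\mathbb Z^d}\phi(x-q)^2 .
\]
A second Poisson summation gives $\rho=1+O(e^{-\pi^2/a^2})$ uniformly in $x$. This proves (a).

Let $V(z)=\langle\phi_z,u\rangle$. The identity $u=(2\pi)^{-d}\int V(z')\phi_{z'}\,dz'$, Eq.~\eqref{coh} and the Cauchy-Schwarz inequality give
\[
|V(z)|^2\lesssim\int e^{-|z-z'|^2/4}|V(z')|^2dz' .
\]
By Plancherel's theorem, $\int|V(q',p')|^2dp'=(2\pi)^d\int\phi(x-q')^2|u(x)|^2dx$. Summing over $p$ and integrating over $q'$, we obtain, for any weight $\mu\ge0$,
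\[
\|\mu(q)\Phi u\|^2\lesssim\int\Big(a^d\sum_{q\in a\mathbb Z^d}\mu(q)^2e^{-|x-q|^2/5}\Big)|u(x)|^2dx .
\]
The choice $\mu=\one_Q$ proves (c). The choice $\mu=\langle q\rangle^\sigma$ gives $\|\langle q\rangle^\sigma\Phi u\|\lesssim\|\langle x\rangle^\sigma u\|$ for $|\sigma|\le s$. The Fourier transform maps $\phi_{(q,p)}$ to $\phi_{(p,-q)}$, so also $\|\langle p\rangle^\sigma\Phi u\|\lesssim\|u\|_{H^\sigma}$ for $|\sigma|\le s$. The first bound in (b) now follows from Eq.~\eqref{std}. The last is dual to the bound with exponent $-\sigma$.
\end{proof}

By Eq.~\eqref{coh}, the matrix $\Phi U(t)\Phi^*$ has the explicit entries $\kappa^2e^{-iE_0t}\langle\phi_z,\phi_{w(t)}\rangle$. Let $\tU(t)$ be the matrix that keeps only those with $|z-w(t)|\le L$. Since $|z-w(t)|=|z(-t)-w|$, each row and each column has $O(L^{4d})$ nonzero entries. In each row and column, the moduli of the discarded entries sum to $O(e^{-L^2/8})$. Schur's test and Lemma~\ref{frame}(a) therefore give, uniformly in $t$,
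\begin{equation}\label{prop}
\|\tU(t)\|\le5,\qquad \tU(t)\Phi\approx\Phi U(t),\qquad \tU(t)^*\Phi\approx\Phi U(-t).
\end{equation}

\medskip\noindent{\em (2) Grids, input and output.}
For a bandwidth $K^{1/2}\le\lambda\le K$, let $\nu$ be the least power of two with $\nu\ge5\lambda/a$, and set $h(\lambda)=2\pi/(a\nu)\asymp1/\lambda$. Let $Z$ be a subset of $\{z\in\Lambda:|q|_\infty\le K,\ |p|_\infty\le\lambda\}$.

For $c\in\ell^2(Z)$, denote by $S_Zc$ the restriction of $\Phi^*c$ to the grid $h(\lambda)\mathbb Z^d$. The adjoint $S_Z^*$, taken with respect to $\|\cdot\|_{h(\lambda)}$, is the trapezoidal rule for $\one_Z\Phi$. The algorithm uses the version $\tS_Z$ in which each packet is set to zero for $|x-q|_\infty>L$.

\begin{lemma}\label{grid}
We have $\tS_Z\approx S_Z$ and $S_Z^*S_Z\approx\one_Z\Phi\Phi^*\one_Z$, so that $\|S_Z\|,\|\tS_Z\|\le4$. For $c\in\ell^2(Z)$ with $\|c\|\lesssim1$,
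\begin{equation}\label{alias}
S_Z^*F(S_Zc)\approx\one_Z\Phi F(\Phi^*c).
\end{equation}
Both $\tS_Z$ and $\tS_Z^*$ can be applied in depth $O(L)$, with work $O(\lambda^dL^{d+1})$ for each position $q$ that occurs in $Z$.
\end{lemma}

\begin{proof}
The squared Hilbert-Schmidt norm of $S_Z-\tS_Z$ is $O(|Z|e^{-L^2/2})$, which is negligible.

A product of two or four packets from $Z$, some of them conjugated, is a Gaussian of fixed width and bounded height times a plane wave $e^{i\xi\cdot x}$ with $|\xi|_\infty\le4\lambda$. Since $2\pi/h(\lambda)\ge5\lambda$, Poisson summation shows that the trapezoidal rule integrates it with error $O(e^{-c\lambda^2})$. Only polynomially many such products occur. This proves the statement about $S_Z^*S_Z$ and Eq.~\eqref{alias}.

For fixed $q$, the sum over $p$ is a discrete Fourier transform of size $\nu^d=O(\lambda^dL^d)$, because $a\,h(\lambda)=2\pi/\nu$. Its period in $x$ is $2\pi L$, so one period covers the window $|x-q|_\infty\le L$. We multiply by the windows and add the results by binary trees. For the adjoint, the same steps are reversed.
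\end{proof}

Let $D=\{z\in\Lambda:|z|_\infty\le K\}$ and $h=h(K)$. The grid of Theorem~\ref{main} is $h\mathbb Z^d\cap\{|x|_\infty\le K+L\}$. It contains every point that $\tS_D^*$ reads or $\tS_D$ writes.

\begin{lemma}\label{io}
If $\|u\|_s\le A$, then $\|\tS_D^*u-\Phi u\|+\|\tS_D\one_D\Phi u-u\|_h\lesssim K^{-s}$.
\end{lemma}

\begin{proof}
Put $v=\Phi^*\one_D\Phi u$. Lemma~\ref{frame} gives
\[
\|\Phi u-\one_D\Phi u\|\lesssim K^{-s},\qquad\|u-v\|\lesssim K^{-s},\qquad\|u-v\|_{H^s}\lesssim1 .
\]
For $s>d/2$ we have $\|f\|_h\lesssim\|f\|+h^s\|f\|_{H^s}$. This is the rescaled form of Sobolev's inequality $\sum_{x\in\mathbb Z^d}|f(x)|^2\lesssim\|f\|_{H^s}^2$. Hence $\|u-v\|_h\lesssim K^{-s}$. Since $v=S_D\one_D\Phi u$ on the grid, the second term is bounded as claimed. For the first, Lemma~\ref{grid} gives $\tS_D^*v\approx\one_D\Phi v$ and $\|\tS_D^*(u-v)\|\le4\|u-v\|_h$, while $\one_D\Phi v=\Phi u+O(K^{-s})$.
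\end{proof}

\medskip\noindent{\em (3) The cubic term.}
Let $J=\lceil\frac12\log_2K\rceil$, and divide space into the shells
\[
\Omega_0=\{|q|_\infty<L\},\qquad
\Omega_k=\{2^{k-1}L\le|q|_\infty<2^kL\}\quad(0<k<J),\qquad
\Omega_J=\{|q|_\infty\ge2^{J-1}L\}.
\]
Let $Q_k$ and $X_k$ be the sets of points within distance $L/2$ and $L/4$ of $\Omega_k$, respectively, in the maximum norm. Each point lies in at most three of the $Q_k$, and $\langle q\rangle\gtrsim2^k$ on $Q_k$.

To the shell $k<J$ we assign the bandwidth $\lambda_k=2^{-k}K\ge K^{1/2}$ and the lattice sets
\[
Z_k=\{q\in\Omega_k,\ |p|_\infty\le\lambda_k\},\qquad Y_k=\{q\in Q_k,\ |p|_\infty\le\lambda_k\},\qquad Y=\bigcup_{k<J}Y_k .
\]
There are $O(2^{kd}L^{2d})$ lattice positions in $Q_k$, so $|Y|=O(K^dL^{3d+1})$.

Write $\tS_k=\tS_{Y_k}$, with grid spacing $h(\lambda_k)$. Let $F_B(\zeta)=\min(|\zeta|^2,B^2)\,\zeta$, which has Lipschitz constant $3B^2$ on $\mathbb C$. The discrete nonlinearity is
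\begin{equation}\label{N}
\cN(c)=\sum_{k<J}\one_{Z_k}\tS_k^*\,F_B\big(\tS_k\one_{Y_k}c\big).
\end{equation}
It reads and writes only coefficients in $Y$. By Lemma~\ref{grid}, one evaluation takes work $O(K^dL^{3d+2})$ and depth $O(L)$.

\begin{lemma}\label{nl}
Let $B=C_*A$, with a sufficiently large constant $C_*$ that depends only on $d,s,\gamma_j$. Then
\[
\|\cN(c)-\cN(c')\|\lesssim\|c-c'\|\quad\text{for all }c,c',\qquad
\|\cN(\Phi u)-\Phi F(u)\|\lesssim K^{-s}\quad\text{if }\|u\|_s\le A .
\]
\end{lemma}

\begin{proof}
The $Z_k$ are disjoint and $\|\tS_k\|\le4$. Therefore
\[
\|\cN(c)-\cN(c')\|^2\le(48B^2)^2\sum_{k<J}\|\one_{Y_k}(c-c')\|^2\le3(48B^2)^2\|c-c'\|^2 .
\]

For the second claim, define
\[
\eta_k=\|\langle z\rangle^s\one_{Q_k}\Phi u\|,\qquad u_k=\Phi^*\one_{Q_k}\Phi u\quad(k\le J),\qquad v_k=\Phi^*\one_{Y_k}\Phi u\quad(k<J).
\]
Lemma~\ref{frame}(b) gives $\sum_k\eta_k^2\lesssim A^2$. For $f=u_k$ or $f=v_k$ and $0\le\sigma\le s$, it also gives
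\begin{equation}\label{shell}
\|f\|_{H^\sigma}\lesssim2^{-k(s-\sigma)}\eta_k,\qquad
\|f\|_\infty\lesssim2^{-ks/2}\eta_k,\qquad
\|u_k-v_k\|\lesssim\lambda_k^{-s}\eta_k .
\end{equation}
The middle bound is Sobolev's embedding with $\sigma=s/2>d/2$. This is where $s>d$ is used. We choose $C_*$ so that $\|v_k\|_\infty\le B$ for all $k$.

First we localize. By Lemma~\ref{frame}(a) and the adjoint of (c), the difference
\[
u-u_k=(I-\Phi^*\Phi)u+\Phi^*\one_{Q_k^c}\Phi u
\]
is negligible in $L^2(X_k)$. Both $u$ and $u_k$ are bounded, so $F(u)-F(u_k)$ is negligible in $L^2(X_k)$ and bounded in $L^2(\mathbb R^d)$. Applying Lemma~\ref{frame}(c) to $\Omega_k$ and $X_k^c$, we get
\[
\one_{\Omega_k}\Phi F(u)\approx\one_{\Omega_k}\Phi F(u_k).
\]

The outer shell contributes nothing to $\cN$. Since $2^{2J}\ge K$, Eq.~\eqref{shell} gives
\[
\|F(u_J)\|\le\|u_J\|_\infty^2\|u_J\|\lesssim2^{-2Js}\eta_J\le K^{-s}\eta_J .
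\]
For $k<J$, Eqs.~\eqref{std} and \eqref{shell} and Lemma~\ref{frame}(b) give
\begin{align*}
\|F(u_k)-F(v_k)\|&\lesssim2^{-ks}\lambda_k^{-s}\eta_k=K^{-s}\eta_k,\\
\|\one_{\{|p|_\infty>\lambda_k\}}\Phi F(v_k)\|&\lesssim\lambda_k^{-s}\|v_k\|_\infty^2\|v_k\|_{H^s}\lesssim K^{-s}\eta_k .
\end{align*}
What remains on shell $k$ is $\one_{Z_k}\Phi F(v_k)$. We have $F_B(v_k)=F(v_k)$, so by Lemma~\ref{grid} this differs negligibly from the $k$th term of $\cN(\Phi u)$. Summing the squared errors over the disjoint shells proves the claim.
\end{proof}

\medskip\noindent{\em (4) Time discretization.}
Set
\[
M=\lceil2TK^2\rceil,\qquad\tau=T/M,\qquad m=\lceil s\log_2K\rceil,\qquad I_n=[n\tau,(n+1)\tau]\quad(0\le n<M).
\]
The exact coefficients in the interaction picture, $\alpha(t)=\Phi U(-t)\psi(t)$, satisfy
\begin{equation}\label{ip}
\alpha'(t)=-ig\,\Phi G(t),\qquad G(t)=U(-t)F(\psi(t)).
\end{equation}

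\begin{lemma}\label{time}
On each $I_n$ there is an $L^2$-valued polynomial of degree less than $m$ that approximates $G$ uniformly within $O(K^{-s})$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projector of $\cH$ on $[0,K^2]$, so that $\|(I-\Pi)f\|\le K^{-s}\|f\|_s$. On its finite-dimensional range, consider the holomorphic system in complex time $\zeta$,
\[
u'=-i\cH u-ig\Pi(u^2v),\qquad v'=i\cH v+ig\Pi(v^2u),\qquad u(0)=\overline{v(0)}=\Pi\psi(n\tau).
\]
Along any ray from $0$, the function $y=\max(\|u\|_s,\|v\|_s)$ grows at a rate of at most $(K^2+Cy^2)y$. For large $K$, this is at most $2K^2y$ as long as $y\le9A$. The solution is thus holomorphic on the disc $|\zeta|\le K^{-2}$, and $y\le e^2A$ there.

For real $\zeta$, uniqueness gives $v=\bar u$, because $\cH$ and $\Pi$ commute with complex conjugation. The functions $u$ and $\psi$ are bounded in $L^\infty$. Moreover, $(I-\Pi)\psi$ and $(I-\Pi)F(\psi)$ are $O(K^{-s})$ in $L^2$. Duhamel's formula and Gronwall's inequality give $\|u(\zeta)-\psi(n\tau+\zeta)\|\lesssim K^{-s}$ for $0\le\zeta\le\tau$.

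Consequently
\[
\widetilde G(\zeta)=U(-n\tau)\,e^{i\zeta\cH}\,\Pi(u^2v)
\]
is within $O(K^{-s})$ of $G(n\tau+\zeta)$ on $[0,\tau]$. It is also holomorphic and $O(1)$ on the disc. Since $\tau\le K^{-2}/2$, Cauchy's estimates show that its Taylor polynomial of degree $m-1$ has error $O(2^{-m})=O(K^{-s})$ on $[0,\tau]$.
\end{proof}

We use the Chebyshev nodes
\[
t_{nj}=(n+\theta_j)\tau,\qquad\theta_j=\frac12\left(1-\cos\frac{(2j-1)\pi}{2m}\right),\qquad 1\le j\le m .
\]
Let $\cI$ denote piecewise polynomial interpolation at these nodes. For every function $f$ with values in a Hilbert space,
\begin{equation}\label{cheb}
\int_{I_n}\|\cI f\|\,dt\le2\tau\max_j\|f(t_{nj})\| .
\end{equation}
Indeed, for a polynomial $\chi$ of degree less than $m$, the Gauss-Chebyshev rule integrates $\|\chi\|^2$ exactly. Hence
\[
\int_0^1\|\chi\|^2d\theta\le\frac12\int_0^1\frac{\|\chi\|^2\,d\theta}{\sqrt{\theta(1-\theta)}}=\frac{\pi}{2m}\sum_j\|\chi(\theta_j)\|^2,
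\]
and Eq.~\eqref{cheb} follows from the Cauchy-Schwarz inequality.

\medskip\noindent{\em (5) The time-parallel iteration.}
Define
\[
R(t,c)=-ig\,\tU(t)^*\,\cN\big(\one_Y\tU(t)c\big).
\]
The algorithm has three stages.
\begin{enumerate}
\item Compute $c^0=\tS_D^*\psi_0$, and set $\alpha^0(t)=c^0$.
\item For $r=0,\dots,m-1$, form
\begin{equation}\label{picard}
\alpha^{r+1}(t)=c^0+\int_0^t\cI\big[R(\cdot,\alpha^r(\cdot))\big](t')\,dt' .
\end{equation}
\item Return $\widetilde\psi(t)=\kappa e^{-iE_0t}\sum_w\alpha^m_w(t)\phi_{w(t)}$ and $\psi_{\rm out}=\tS_D\one_D\tU(T)\alpha^m(T)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Error.} By Eq.~\eqref{prop} and Lemma~\ref{nl}, the map $R(t,\cdot)$ has a global Lipschitz constant $\ell\ge1$ that does not depend on $K$ or $t$. The same two results and Eq.~\eqref{ip} give
\[
\|R(t,\alpha(t))-\alpha'(t)\|\lesssim K^{-s}.
\]
Subtracting $\alpha(t)=\alpha(0)+\int_0^t\alpha'$ from Eq.~\eqref{picard}, we find
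\[
\alpha^{r+1}(t)-\alpha(t)=\big(c^0-\alpha(0)\big)+\int_0^t\cI\big[R(\cdot,\alpha^r)-R(\cdot,\alpha)\big]
+\int_0^t\cI\big[R(\cdot,\alpha)-\alpha'\big]+\int_0^t(\cI\alpha'-\alpha').
\]
The first term is $O(K^{-s})$ by Lemma~\ref{io}, and so is the third by Eq.~\eqref{cheb}. The fourth is $O(K^{-s})$ by Lemma~\ref{time} and Eq.~\eqref{cheb}, since $\cI$ reproduces piecewise polynomials of degree less than $m$. With $\delta^r_n=\sup_{I_n}\|\alpha^r-\alpha\|$, we obtain
\[
\delta^{r+1}_n\le CK^{-s}+2\ell\tau\sum_{n'\le n}\delta^r_{n'} .
\]

Let $\beta=8\ell$ and $\Delta_r=\max_ne^{-\beta n\tau}\delta_n^r$. For large $K$ we have $\beta\tau\le1$, and then $\sum_{n'\le n}e^{\beta n'\tau}\le2e^{\beta n\tau}/(\beta\tau)$. Hence
\[
\Delta_{r+1}\le CK^{-s}+\tfrac12\Delta_r .
\]
Since $\Delta_0\lesssim1$ and $2^{-m}\le K^{-s}$, it follows that $\sup_t\|\alpha^m(t)-\alpha(t)\|\lesssim K^{-s}$.

Now $\widetilde\psi(t)=U(t)\Phi^*\alpha^m(t)$ and $U(t)\Phi^*\alpha(t)\approx\psi(t)$, which proves the bound for $\widetilde\psi$. Also $\tU(T)\alpha^m(T)=\Phi\psi(T)+O(K^{-s})$, so Lemmas~\ref{grid} and \ref{io} prove the bound for $\psi_{\rm out}$.

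\smallskip
\emph{Work and depth.} We use the following standard facts \cite{jaja}. On $n$ items, an FFT takes work $O(n\log n)$ and depth $O(\log n)$. Segmented prefix sums take work $O(n)$ and depth $O(\log n)$. Bitonic sorting takes work $O(n\log^2n)$ and depth $O(\log^2n)$.

The vectors $\alpha^r(t_{nj})$ are never formed in full. Call a pair $(w,n)$ \emph{active} if column $w$ of $\one_Y\tU(t_{nj})$ is nonzero for some $j$. The vector $R^r_{nj}=R(t_{nj},\alpha^r(t_{nj}))$ depends only on the components $w$ with $(w,n)$ active, and it vanishes in all other components.

In the set-up we list the nonzero entries of all the matrices $\one_Y\tU(t_{nj})$, by enumerating the lattice points within distance $L$ of $z(-t_{nj})$ for each $z\in Y$. The number of entries, and hence of active pairs, is
\[
O(Mm|Y|L^{4d})=O(K^{d+2}L^{7d+2}).
\]
We sort them once by $(w,n,j)$, keeping pointers to their rows. This takes work $O(K^{d+2}L^{7d+4})$ and depth $O(L^2)$.

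Let $\omega_j(\theta)$ be the integral over $[0,\theta]$ of the $j$th Lagrange polynomial for the nodes $\theta_1,\dots,\theta_m$. The values of $\omega_j$ at the nodes and at $1$ are explicit cosine sums, and cost $O(m^3)$ work and $O(L)$ depth in total. For an active pair, Eq.~\eqref{picard} reads
\[
\alpha^{r+1}_w(t_{nj})=c^0_w+\tau\sum_{n'<n}\sum_{j'}\omega_{j'}(1)\,(R^r_{n'j'})_w+\tau\sum_{j'}\omega_{j'}(\theta_j)\,(R^r_{nj'})_w .
\]
Only active pairs $(w,n')$ contribute to the sum over $n'$. In the sorted list it is therefore a segmented prefix sum, with one segment for each $w$. The sums over $j'$ cost $O(m^2)$ for each active pair.

One sweep consists of these sums, the sparse products with $\one_Y\tU(t_{nj})$ and their adjoints, and $Mm$ independent evaluations of $\cN$. It has work $O(K^{d+2}L^{7d+4})$ and depth $O(L)$. The $m$ sweeps thus have work $O(K^{d+2}L^{7d+5})$ and depth $O(L^2)$. The stored prefix sums and node values of the last sweep represent $\alpha^m(t)$ for all $t$.

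Finally, $\alpha^m(T)$ is supported in $|w|\lesssim K$ and is obtained by adding the segment totals to $c^0$. Applying $\tS_D^*$ and $\tS_D$ costs $O(K^{2d}L^{2d+1})$. Applying $\one_D\tU(T)$ costs $O(|D|L^{4d})=O(K^{2d}L^{6d})$. These steps have depth $O(L)$. Adding all contributions gives Eq.~\eqref{work}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Run the algorithm on $\psi_0=0$ and record the at most $n$ functionals that it evaluates. The Hermite functions with energy at most $\mu^2$ span a space of dimension $\asymp\mu^{2d}$. For some $\mu\asymp n^{1/(2d)}$ this dimension exceeds $n$. The space then contains a function $v$ on which all the recorded functionals vanish, with $\|v\|=A_0\mu^{-s}$.

Since $\|v\|_s\le A_0$, we have $v\in\cK$. The algorithm follows the same path on $v$ as on $0$ and returns the same answer. By conservation of the norm, the two solutions at time $T$ are a distance $\|v\|$ apart. Hence $2\varepsilon\ge A_0\mu^{-s}\gtrsim n^{-s/(2d)}$.
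\end{proof}

Table~\ref{tab} compares the costs, with $K\asymp\varepsilon^{-1/s}$ in Theorem~\ref{main}.

\begin{table}[ht]
\caption{Cost of $L^2$ accuracy $\varepsilon$ for solutions in $\Sigma^s$, with logarithmic factors omitted from the work. The first two rows are nominal counts. They grant those methods their formal time order, the least number of unknowns allowed by Theorem~\ref{lower}, and a nearly linear cost per step. The other rows are proved above.}
\label{tab}
\centering
\begin{tabular}{lcc}
\hline
Method & Work & Depth\\ \hline
Split-step Crank-Nicolson \cite{omp,later} & $\varepsilon^{-2d/s-1/2}$ & $\gtrsim\varepsilon^{-1/2}$\\
Hermite splitting of order $s/2$ \cite{thal} & $\varepsilon^{-(2d+2)/s}$ & $\gtrsim\varepsilon^{-2/s}$\\ \hline
Present, $d=2,3$ & $\varepsilon^{-2d/s}$ & $O(\log^2(1/\varepsilon))$\\
Present, $d=1$ & $\varepsilon^{-3/s}$ & $O(\log^2(1/\varepsilon))$\\
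Lower bound, $d=1,2,3$ & $\varepsilon^{-2d/s}$ & \\ \hline
\end{tabular}
\end{table}

\bigskip\noindent{\em Additional comments:}
The results have the following limits.
\begin{itemize}
\item They concern real-time propagation. Imaginary-time propagation is not treated.
\item For $d=1$ a gap remains between the exponents $3/s$ and $2/s$.
\item Radially, axially and circularly symmetric states are covered, but their symmetry is not exploited. Optimality refers to the whole class $\cK$.
\item The error constants grow exponentially with $T$, and the powers of the logarithm in Eq.~\eqref{work} are large and not optimized. We do not claim shorter wall-clock times on the sample inputs of Ref.~\cite{omp}.
\end{itemize}

\bigskip\noindent{\em Running time:}
By Brent's scheduling principle \cite{jaja}, the time on $P$ processors is $O(W/P+\log^2K)$. Since $W\gtrsim N$, the speedup in this model is proportional to $P$ for all $P\le N/\log^2N$. For $d=2,3$ we have $d+2\le2d$, so accuracy $\varepsilon$ is reached in time
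\[
O\!\left(\frac{\varepsilon^{-2d/s}\log^{7d+5}(1/\varepsilon)}{P}+\log^2(1/\varepsilon)\right).
\]
A processor reads $O(1)$ input values per round. By Theorem~\ref{lower}, every deterministic algorithm therefore needs time $\gtrsim1+\varepsilon^{-2d/s}/P$. The two bounds agree up to logarithmic factors for every $P$.

In three dimensions the nonlinear stage costs only $N^{5/6}(\log N)^{O(1)}$ operations. Once $c^0$ is stored, the expansion $\widetilde\psi(t)$ for another scattering length can be computed at this cost, provided the new solution also obeys the bound $A$. This is asymptotically less than one pass over the grid.

\end{document}
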